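\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\fS{{\mathfrak S}}
\def\fA{{\mathfrak A}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bF{{\mathbb F}}
\def\bK{{\mathbb K}}
\def\bA{{\mathbf A}}
\def\bC{{\mathbf C}}
\def\bD{{\mathbf D}}
\def\bG{{\mathbf G}}
\def\bH{{\mathbf H}}
\def\bM{{\mathbf M}}
\def\bT{{\mathbf T}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
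\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\PSP}{PSp}
\newcommand{\ls}[2]{{}^{#1}\!{#2}}

\title[Endotrivial modules for groups of arbitrary Lie type]
{Endotrivial modules for finite groups of arbitrary Lie type in
nondefining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with a component $L$ of Lie type, other than an
exceptional covering group, and let $k$ be an algebraically closed field
whose characteristic $p$ is not the defining characteristic of $L$. We
determine the torsion subgroup of the group $T(G)$ of endotrivial
$kG$-modules whenever the Sylow $p$-subgroups of $L$ are not cyclic.
Apart from two infinite families and three individual groups $L$, every
indecomposable trivial source endotrivial module has dimension one. More
strongly, we compute the fundamental group of the orbit category on the
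nontrivial $p$-subgroups of $G$. The results hold for all Lie types,
including at bad primes, and extend the theorem of Carlson, Mazza and
Nakano on linear groups.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$G$ be a finite group with a nontrivial Sylow $p$-subgroup $S$. The
endotrivial $kG$-modules are the invertible objects of the stable module
category, and their classes form an abelian group $T(G)$ whose study goes
back to Dade \cite{D}. The rank $t(G)$ of $T(G)$ can be read off from the
elementary abelian $p$-subgroups of $G$ \cite{CMN1}, and the torsion
subgroup $TT(S)$ of $T(S)$ was found by Carlson and Th\'evenaz
\cite{CT1}. What remains, for any given $G$, is the kernel $K(G)$ of the
restriction map $T(G)\to T(S)$. It contains the group $X(G)$ of
one-dimensional modules, and it can be larger. Balmer \cite{Bal}
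described $K(G)$ by weak homomorphisms. Grodal \cite{Gr} then identified
it with $\Hom(\pi(G),k^\times)$, where $\pi(G)$ is the fundamental group
of the orbit category on the nontrivial $p$-subgroups of $G$.

For groups of Lie type in the defining characteristic, $T(G)$ is computed
in \cite{CMN1}. In nondefining characteristic, Carlson, Mazza and Nakano
\cite{CMN3,CMN4} treated the groups $G/Z$ with
$\SL(n,q)\subseteq G\subseteq\GL(n,q)$ and $Z$ central. Grodal
\cite[\S1.5]{Gr} proved that $K(\SP(2n,q))=0$ when $q$ has odd order
modulo $p$ and the $p$-rank is at least three. Groups with semi-dihedral
Sylow $2$-subgroups are covered by \cite{CMT,KL}. The rank $t(G)$ was
determined for all finite groups of Lie type by Carlson, Grodal, Mazza
and Nakano \cite{CGMN}. A computation of the whole of $T(G)$ by these
four authors, combining the orbit category with $\Phi_d$-local theory, is
announced as work in progress in \cite[\S1.5]{Gr}. The idea of bringing
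those two tools together is thus theirs. To our knowledge, the torsion
part has not appeared.

In this paper we determine $K(G)$, and indeed the possibly nonabelian
group $\pi(G)$, for every Lie type. We also allow $G$ to be any finite
group having the group of Lie type as a component, so that extensions by
field and graph automorphisms are included.

By a \emph{quasisimple group of Lie type in characteristic $r$} we mean a
group $\bG^F/Z$, where $\bG$ is a simple, simply connected algebraic
group over $\overline{\bF}_r$, $F$ is a Steinberg endomorphism such that
$\bG^F$ is perfect, and $Z\subseteq Z(\bG^F)$. Suzuki and Ree groups are
allowed. For $\eps=\pm1$ we write $\SL^\eps$ for $\SL$ or $\SU$
respectively, and similarly for the related groups. The main result is as
follows.

\begin{thm}\label{thm:main}
Let $G$ be a finite group with Sylow $p$-subgroup $S$. Suppose that $G$
has a subnormal subgroup $L$ which is quasisimple of Lie type in
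characteristic $r\neq p$, and that
\begin{itemize}
\item[(a)] the Sylow $p$-subgroups of $L$ are not cyclic, and
\item[(b)] up to isomorphism, the pair $(L,p)$ is not in
Table~\ref{tab:exc}.
\end{itemize}
Then $\pi(G)\cong G/O^{p'}(G)$ and $K(G)=X(G)$. Consequently,
\[
T(G)\ \cong\ \bZ^{t(G)}\oplus TT(S)\oplus X(G),
\]
where $TT(S)=0$ unless $S$ is generalized quaternion or semi-dihedral.
\end{thm}

\begin{table}[ht]
\small
\[
\begin{array}{l|c|c|c|c|c}
L & p & N_L(P)/P & R/P & \pi(L) & K(L)\\ \hline
\PSL(2,q),\ q\equiv\pm3\ (8) & 2 & C_3 & 1 & C_3 & \bZ/3\bZ\\
\PSL^\eps(3,q),\ q\equiv4\eps,7\eps\ (9) & 3 & Q_8 & 1 & Q_8 &
 (\bZ/2\bZ)^2\\
\SL(4,2) & 3 & G(2,1,2) & G(2,2,2) & C_2 & \bZ/2\bZ\\
\SP(8,2) & 5 & G(4,1,2) & G(4,2,2) & C_2 & \bZ/2\bZ\\
F_4(2) & 5 & G_8 & G(4,2,2) & \fS_3 & \bZ/2\bZ
\end{array}
\]
\caption{The exceptional simple groups. Here $P\cong C_p\times C_p$ is a
Sylow $p$-subgroup of $L$, and $R$ is the kernel of $N_L(P)\to\pi(L)$.
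Reflection groups are in Shephard--Todd notation.}\label{tab:exc}
\end{table}

Every pair in the table is a true exception, and for these pairs the
answer is also complete.

\begin{thm}\label{thm:exc}
Let $(L,p)$ be in Table~\ref{tab:exc}, and let $L$ be subnormal in a
finite group $G$.
\begin{itemize}
\item[(a)] The groups $R$, $\pi(L)$ and $K(L)$ are as given in the table.
\item[(b)] If $p$ divides $|G:L|$, then the conclusions of
Theorem~\ref{thm:main} hold for $G$.
\item[(c)] If $p$ does not divide $|G:L|$, then $\pi(G)\cong N_G(P)/R$
and $T(G)\cong\bZ\oplus X(N_G(P)/R)$.
\end{itemize}
\end{thm}

The following special case is the direct extension of the torsion
statement in \cite[Theorem~1.1]{CMN4}, which concerns $\bH=\GL_n$ with
its standard Frobenius map.

\begin{cor}\label{cor:reductive}
Let $\bH$ be a connected reductive group over $\overline{\bF}_r$,
$r\ne p$, with simple derived subgroup, and let $F$ be a Steinberg
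endomorphism such that $H_0=O^{r'}(\bH^F)$ is perfect. Let
$H_0\subseteq G\subseteq\bH^F$ and $Z\subseteq Z(G)$, and assume that the
Sylow $p$-subgroups of $G/Z$ are not cyclic. Then $K(G/Z)=X(G/Z)$, unless
$G/Z\cong L\times B$ with $(L,p)$ in Table~\ref{tab:exc} and $B$ an
abelian $p'$-group. In that case $K(G/Z)\cong K(L)\oplus X(G/Z)$.
\end{cor}

The groups $K(L)$ for $\PSL(2,q)$ and $\PSL(3,q)$ in the table are due to
Carlson and Th\'evenaz \cite{CT2}. Nontrivial simple modules in $K(L)$
for $\PSU(3,q)$ and $F_4(2)$ appear in the work of Lassueur and Malle
\cite{LM}; see also \cite{LMS}. For $\SL(4,2)$ see
Remark~\ref{rem:A8}. The case of a cyclic Sylow subgroup is settled for
all finite groups in \cite{MT}. We do not treat the finitely many
exceptional Schur covers. Theorem~\ref{thm:main} does not extend to them
unchanged, as $2.F_4(2)$ with $p=7$ shows \cite{LM}.

Section~\ref{sec:prelim} contains the facts that we need about
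endotrivial modules, and Section~\ref{sec:method} gives our method for
bounding $\pi(G)$. The key step is in Section~\ref{sec:lie}. There we
show that the normalizer of a Sylow torus is generated by its
intersections with certain factors of Levi subgroups. These factors have
order divisible by $p$ and, in the cases we need, centralize a noncentral
$p$-element. This replaces the matrix computations of \cite{CMN4} by an
argument that does not depend on the type. Theorem~\ref{thm:main} is
proved for $G=L$ in Section~\ref{sec:qs} and in general in
Section~\ref{sec:proof}. Sections~\ref{sec:exc} and \ref{sec:ext} concern
the groups of Table~\ref{tab:exc} and contain the proofs of
Theorem~\ref{thm:exc} and Corollary~\ref{cor:reductive}. An appendix
covers the eight groups $\bG^F$ that are not perfect.

\section{Endotrivial Modules}\label{sec:prelim}

In this section and the next, $G$ is any finite group of order divisible
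by $p$ and $S$ is a Sylow $p$-subgroup. We write $\ls gH=gHg^{-1}$, and
$O^{p'}(H)$ for the subgroup generated by the $p$-elements of $H$. A
quasisimple group $H$ of order divisible by $p$ satisfies $H=O^{p'}(H)$.

A finitely generated $kG$-module $M$ is \emph{endotrivial} if
$M^*\otimes_kM$ is the direct sum of $k$ and a projective module. The
stable isomorphism classes of these modules form the group $T(G)$ under
the tensor product, and $X(G)\subseteq K(G)\subseteq T(G)$.

Let $n_G$ be the number of conjugacy classes of maximal elementary
abelian $p$-subgroups of $G$ that have rank two. Put $t(G)=n_G$ if the
$p$-rank of $G$ is at most two, and $t(G)=n_G+1$ otherwise. The next
theorem combines \cite[Theorem~3.1]{CMN1}, \cite{CT1} and
\cite[Theorems~4.5 and~6.4]{CMT}; see also \cite[\S1]{Gr}.

\begin{thm}\label{thm:split}
If $S$ is not cyclic, then $T(G)\cong\bZ^{t(G)}\oplus TT(S)\oplus K(G)$.
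The group $TT(S)$ is $\bZ/4\bZ\oplus\bZ/2\bZ$ if $S$ is generalized
quaternion, $\bZ/2\bZ$ if $S$ is semi-dihedral, and zero otherwise.
\end{thm}

Let $\CO(G)$ be the category whose objects are the $G$-sets $G/Q$, for
$Q$ a nontrivial $p$-subgroup, and whose morphisms are the $G$-maps. The
morphisms $G/Q\to G/P$ are the maps
\[
[g]:\ xQ\mapsto xg^{-1}P\qquad(g\in G,\ \ls gQ\subseteq P),
\]
and $[h]\circ[g]=[hg]$. Two elements give the same morphism exactly when
they lie in the same coset $Pg$. The group $\pi_1(\CO(G),G/Q)$ is the
automorphism group of $G/Q$ in the groupoid obtained by inverting all
morphisms. Sending $g$ to $[g]$ defines a homomorphism
\[
\omega_Q:\ N_G(Q)\longrightarrow\pi_1(\CO(G),G/Q).
\]
We set $\pi(G)=\pi_1(\CO(G),G/S)$.

\begin{thm}[{Grodal \cite[Theorems~A and~4.10, and \S1]{Gr}}]
\label{thm:grodal}
The map $\omega_S$ is surjective, the functor $[g]\mapsto gO^{p'}(G)$
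induces a surjection $\pi(G)\to G/O^{p'}(G)$, and
$K(G)\cong\Hom(\pi(G),k^\times)$.
\end{thm}

In particular, if $\pi(G)\cong G/O^{p'}(G)$, then $K(G)$ and its subgroup
$X(G)$ have the same order, and so are equal.

\section{The Main Method}\label{sec:method}

The method of this section is a nonabelian version of
\cite[Theorem~3.1]{CMN4} and of the construction of the subgroups
$\rho^i(Q)$ in \cite{CMN3,CT2}. As in \cite[Theorem~4.10]{Gr}, the role
of the commutator subgroup is taken by $O^{p'}$.

Let $\CL$ be the set of subgroups $H$ of $G$ with $O_p(H)\neq1$. For
$H\in\CL$ define
\[
R(H)=H\cap\ker\omega_{O_p(H)},
\]
a normal subgroup of $H$. It depends on the ambient group $G$.

\begin{lemma}\label{lem:R}
Let $H\in\CL$.
\begin{itemize}
\item[(a)] $O^{p'}(H)\subseteq R(H)$.
\item[(b)] $R(\ls gH)=\ls gR(H)$ for all $g\in G$.
\item[(c)] If $J\in\CL$ and $J\subseteq H$, then $R(J)=J\cap R(H)$.
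\item[(d)] $\pi(G)\cong N_G(S)/R(N_G(S))$. In particular, if
$N_G(S)\subseteq H$ and $R(H)=H$, then $\pi(G)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ and $P$ be nontrivial $p$-subgroups with $\ls gQ\subseteq P$.
Suppose that $h\in N_G(Q)$ and $\ls gh\in N_G(P)$. Then
$[g]\circ[h]=[\ls gh]\circ[g]$, and so
\begin{equation}\label{eq:move}
\omega_Q(h)=1\quad\Longleftrightarrow\quad\omega_P(\ls gh)=1.
\end{equation}
This gives (b). If $h$ is a $p$-element of $H$, take $g=1$, $Q=O_p(H)$
and $P=Q\langle h\rangle$. As $[h]$ is the identity of $G/P$, we get (a).
For (c), the $p$-group $P=O_p(J)O_p(H)$ is normalized by $J$. By
\eqref{eq:move}, both $R(J)$ and $J\cap R(H)$ equal $J\cap\ker\omega_P$.
Part (d) follows from Theorem~\ref{thm:grodal} and (c).
\end{proof}

Call an element $g\in G$ \emph{null} if $g\in R(\langle g,x\rangle)$ for
some nontrivial $p$-element $x$ that commutes with $g$. The point of the
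next lemma is that this property can be verified in one subgroup and then
used in another.

\begin{lemma}\label{lem:null}
\begin{itemize}
\item[(a)] Conjugates of null elements are null.
\item[(b)] Let $H\in\CL$, and let $g\in H$ commute with a nontrivial
$p$-element of $H$. Then $g\in R(H)$ if and only if $g$ is null.
\item[(c)] If a subgroup $D$ centralizes a nontrivial $p$-element of $G$,
then the null elements of $D$ form a subgroup that contains $O^{p'}(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:R}(b). For (b), by
Lemma~\ref{lem:R}(c) it is enough to show that the condition
$g\in R(\langle g,x\rangle)$ does not depend on the nontrivial
$p$-element $x\in C_G(g)$. Fix a Sylow $p$-subgroup $P$ of $C_G(g)$. The
condition is unchanged if $x$ is conjugated in $C_G(g)$, so we may assume
that $x\in P$. It is then equivalent to $g\in R(\langle g\rangle P)$,
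which does not involve $x$. Finally, if $D$ centralizes the nontrivial
$p$-element $x$, then by (b) the set of null elements of $D$ is
$D\cap R(D\langle x\rangle)$. So (c) follows from Lemma~\ref{lem:R}(a).
\end{proof}

We next pass from a normal subgroup to the whole group.

\begin{lemma}\label{lem:normal}
Let $H$ be a normal subgroup of $G$ such that $P=S\cap H$ is nontrivial.
If $R(N_H(P))=N_H(P)$, then $\pi(G)\cong G/O^{p'}(G)$. The hypothesis
holds if $\pi(H)=1$, and in particular if $H$ is a $p$-group.
\end{lemma}

\begin{proof}
Let $J=N_G(P)$. Then $J\in\CL$ contains $N_G(S)$, and $G=HJ$ by the
Frattini argument. Thus $HO^{p'}(J)$ is normal in $G$ and has index prime
to $p$, so it contains $O^{p'}(G)$. By Lemma~\ref{lem:R},
\[
R(J)\ \supseteq\ N_H(P)\,O^{p'}(J)\ =\ J\cap HO^{p'}(J)\ \supseteq\
J\cap O^{p'}(G).
\]
Hence $R(N_G(S))\supseteq N_G(S)\cap O^{p'}(G)$, and
$|\pi(G)|\leq|G:O^{p'}(G)|$. The surjection $\pi(G)\to G/O^{p'}(G)$ is
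therefore bijective. For the last assertion, the functor
$\CO(H)\to\CO(G)$, $H/Q\mapsto G/Q$, shows that the restriction of
$\omega_P$ to $N_H(P)$ factors through $\pi(H)$.
\end{proof}

\begin{prop}\label{prop:component}
Let $L$ be a subnormal quasisimple subgroup of $G$ of order divisible by
$p$. Suppose that $\pi(L)=1$, or that $p$ divides $|C_G(L)|$, or that $L$
is not normal in $G$. Then $\pi(G)\cong G/O^{p'}(G)$.
\end{prop}

\begin{proof}
Suppose first that $L$ is normal, and let $P=S\cap L$. If $\pi(L)=1$,
apply Lemma~\ref{lem:normal}. If $x\in C_G(L)$ has order $p$, then
$L\langle x\rangle$ lies in $\CL$ and is generated by $p$-elements. So
$R(N_L(P))=N_L(P)$ by Lemma~\ref{lem:R}, and Lemma~\ref{lem:normal}
applies again.

If $L$ is not normal, its normal closure $E$ is a central product of at
least two conjugates of $L$. Then $L$ is normal in $E$ and $p$ divides
$|C_E(L)|$. The first paragraph gives $\pi(E)\cong E/O^{p'}(E)=1$, and we
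apply Lemma~\ref{lem:normal} with $H=E$.
\end{proof}

For the exceptional cases we need an exact formula. It is a case of a
theorem of Mazza \cite{Maz}, which refines \cite[Theorem~5.1]{CT2}. We
include a short proof.

\begin{prop}\label{prop:abelian}
If $S$ is abelian, then $R(N_G(S))$ is generated by the subgroups
$N_G(S)\cap O^{p'}(C_G(Q))$, where $Q\subseteq S$ has order $p$.
\end{prop}

\begin{proof}
Let $N=N_G(S)$, and let $R_0$ be the subgroup so generated. It is normal
in $N$ and contains $N\cap O^{p'}(C_G(Q))$ for every $1\neq Q\subseteq S$.
By Lemma~\ref{lem:null}, $R_0\subseteq R(N)$.

Let $Q$ and $P$ be nontrivial subgroups of $S$ with $\ls gQ\subseteq P$.
Both $S$ and $g^{-1}Sg$ are Sylow $p$-subgroups of $O^{p'}(C_G(Q))$. So
$g=nc$ with $n\in N$ and $c\in O^{p'}(C_G(Q))$, and $nR_0$ depends only
on the morphism $[g]:G/Q\to G/P$. If $g'=n'c'$ is the corresponding
factorization for a morphism out of $G/P$, then
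$g'g=n'n\cdot c(g^{-1}c'g)$, where $c(g^{-1}c'g)\in O^{p'}(C_G(Q))$. Thus
$[g]\mapsto nR_0$ is a functor on the full subcategory of the objects
$G/Q$ with $Q\subseteq S$, which is equivalent to $\CO(G)$. It follows
that $N\to N/R_0$ factors through $\omega_S$, that is,
$R(N)\subseteq R_0$.
\end{proof}

\section{Groups of Lie Type}\label{sec:lie}

Our general references are \cite{GLS,MaT}, and \cite{BM} for order
polynomials and Sylow tori. We write $Y(\bT)$ for the cocharacter lattice
of a torus $\bT$, and $\Phi_e$ for the $e$-th cyclotomic polynomial. If
$\bG$ is simple and simply connected, then by a theorem of Tits
\cite[Theorem~24.17]{MaT} the group $\bG^F$ is quasisimple, unless it is
one of the nonperfect groups
\begin{equation}\label{eq:small}
\begin{gathered}
\SL(2,2),\quad \SL(2,3),\quad \SU(3,2),\quad \SP(4,2),\\
G_2(2),\quad {}^2B_2(2),\quad {}^2G_2(3),\quad {}^2F_4(2).
\end{gathered}
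\end{equation}

\begin{notation}\label{note:basic}
Let $\bG$ be simple and simply connected over $\overline{\bF}_r$, let
$G=\bG^F$ be perfect, and let $p\ne r$ divide $|G|$. We regard $B_2$ as
$C_2$. For $r=2$ we replace type $B_n$ by type $C_n$, which gives the
same finite groups. In the following two situations we define integers
$m$ and $a$, with $p\mid m$, and an $F$-stable torus $\bA$.
\begin{itemize}
\item[(i)] $G$ is not a Suzuki or Ree group, so that $F$ is the Frobenius
map of an $\bF_q$-structure. Let $e$ be the order of $q$ modulo $p$ if
$p$ is odd, and modulo $4$ if $p=2$. Let $m=\Phi_e(q)$, let $a$ be the
multiplicity of $\Phi_e$ in the order polynomial of $(\bG,F)$, and let
$\bA$ be a Sylow $\Phi_e$-torus. Its order polynomial is $\Phi_e^a$.
\item[(ii)] $G={}^2F_4(q)$, where $q\geq8$ is an odd power of $2$, and
$p$ divides one of $q-1$, $q+1$ and $q\pm\sqrt{2q}+1$. Let $m$ be that
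number, let $a=2$, and let $\bA$ be the corresponding Sylow torus. It is
a maximal torus, and $\bA^F\cong C_m\times C_m$.
\end{itemize}
Put $N=N_G(\bA)$, $W=N/C_G(\bA)$ and $V=Y(\bA)\otimes\bQ$.
\end{notation}

The minimal polynomial $f$ of $F$ on $V$ is irreducible over $\bQ$.
Indeed, in case (i) we have $\Phi_e(F/q)=0$ on $V$, and in case (ii) $f$
is $x^2-q$, $x^2+q$ or $x^2\pm\sqrt{2q}\,x+q$. So $\bK=\bQ[F]$ is a
field, $V$ is a $\bK$-vector space of dimension $a$, and $W$ acts
faithfully and $\bK$-linearly on $V$. A $\bK$-subspace $U$ of dimension
$b$ determines an $F$-stable subtorus $\bA_U$ of $\bA$ with
$Y(\bA_U)=U\cap Y(\bA)$, and $|\bA_U^F|=m^b$. A \emph{hyperplane} always
means a $\bK$-subspace of $V$ of dimension $a-1$.

We use the following known results.

\begin{thm}\label{thm:known}
Assume Notation~\ref{note:basic}.
\begin{itemize}
\item[(a)] Suppose that the Sylow $p$-subgroups of $G$ are not cyclic.
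Then either $\bA$ is defined and $a\geq2$, or else $p=2$ and $G$ is
$\SL(2,q)$, $\SL^\eps(3,q)$ with $q\equiv-\eps\pmod4$, or ${}^2G_2(q)$.
\item[(b)] If $\bA$ is defined, then $W$ is generated by reflections,
that is, by elements that fix a hyperplane pointwise.
\item[(c)] If $\bA$ is defined, then $N$ contains the normalizer of a
Sylow $p$-subgroup of $G$, except possibly when
\begin{itemize}
\item[(1)] $p=2$ and $G=\SP(2n,q)$ with $n\geq1$ and
$q\equiv\pm3\pmod8$, or
\item[(2)] $p=3$ and $G$ is $G_2(q)$, ${}^2F_4(q)$, or $\SL^\eps(3,q)$
with $q\equiv4\eps,7\eps\pmod9$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
For odd $p$, part (a) is contained in
\cite[Theorems~4.10.2 and~4.10.3]{GLS}. For $p=2$ it is read off from the
order polynomials. By \cite[\S3]{BM}, $W$ is the group induced on a
maximal eigenspace of the Weyl group coset by its stabilizer in the Weyl
group. So (b) is the theorem of Lehrer and Springer \cite{LS}. In case
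(ii), $W$ is the dihedral group of order $16$, $G_{12}$ or $G_8$. Part
(c) is due to Malle \cite[Theorems~5.14, 5.19 and~8.4]{Ma2}.
\end{proof}

For the rest of the section assume that $\bA$ is defined and $a\geq2$.

\begin{lemma}\label{lem:noncentral}
Exclude the case that $p=3$ and $G=\SL^\eps(3,q)$ with
$q\equiv4\eps,7\eps\pmod9$. Then for every hyperplane $U$, the group
$\bA_U^F$ contains a $p$-element that is not central in $G$.
\end{lemma}

\begin{proof}
Suppose not. As $p$ divides $|\bA_U^F|=m^{a-1}$, it divides $|Z(G)|$.
So we are in case (i) with $e\leq2$. Then $F$ acts on $V$ as $\pm q$, and
$\bA_U^F\cong(C_m)^{a-1}$.

If $p$ is odd, then $p$ divides $q-\eps$, and either $G=\SL^\eps(n,q)$
with $p\mid n$ and $a=n-1$, or $G$ has type $E_6^\eps$ and $a=6$. Since
$Z(G)$ is cyclic, $a=2$. Thus $n=p=3$ and $9\nmid m$, which is the
excluded case.

If $p=2$, then $4$ divides $m$, so $Z(G)$ contains $(C_4)^{a-1}$. As
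$Z(G)$ is cyclic or a Klein four group, $a=2$ and $Z(G)$ has an element
of order $4$. The latter forces either $G=\SL^\eps(n,q)$ with $4$
dividing $n$ and $q-\eps$, or $\bG$ of type $D_n$ with $n\geq5$. In both
cases $a\geq n-1\geq3$, a contradiction.
\end{proof}

Fix an $F$-stable maximal torus $\bT\supseteq\bA$, and let
$\bC=C_\bG(\bA)$. For a hyperplane $U$, the centralizer
$\bM_U=C_\bG(\bA_U)$ is a proper $F$-stable Levi subgroup containing
$\bC$. Its derived subgroup is simply connected
\cite[Proposition~12.14]{MaT}. Hence it is the direct product of its
\emph{$F$-simple factors}, each of which is the product of an $F$-orbit
of simple components. Let $\bD_U$ be the product of those $F$-simple
factors that are not centralized by $\bA$, and let $D_U=\bD_U^F$. Because
$\bM_U^F=\bT^F[\bM_U,\bM_U]^F$ and the other factors lie in $\bC$, we have
\begin{equation}\label{eq:MU}
\bM_U^F=\bC^FD_U .
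\end{equation}

\begin{lemma}\label{lem:DU}
Suppose that $\bD_U\neq1$. Then $p$ divides $|D_U|$, and either $D_U$ is
quasisimple or $(D_U,q,p)$ is one of
\[
(\SL(2,3),3,2),\qquad(\SL(2,2),2,3),\qquad(\SP(4,2),2,5).
\]
In these three cases $\bD_U$ has type $A_1$, $A_1$ and $C_2$
respectively.
\end{lemma}

\begin{proof}
The space $Y(\bT)\otimes\bQ$ is a direct sum of $F$-stable subspaces, one
for the connected center of $\bM_U$ and one for each $F$-simple factor.
Since $\bA$ is a Sylow torus, $V$ is the kernel of $f(F)$ on this space.
So $V$ is the direct sum of its intersections with these summands. The
central summand contains $U$. A factor is centralized by $\bA$ exactly
when its summand meets $V$ trivially. It follows that $\bD_U$ is a single
$F$-simple factor and that its summand meets $V$ in a $\bK$-line $U'$.
Then $\bA_{U'}\subseteq\bD_U$, so $m$ divides $|D_U|$.

In case (ii), $\bD_U$ has rank two and $D_U$ is $\SL(2,q)$ or
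${}^2B_2(q)$, which are simple as $q\geq8$. In case (i), $D_U$ is the
group of fixed points of $F^j$ on one of the $j$ simple components of
$\bD_U$. A proper Levi subgroup has no component of type $G_2$. So by
\eqref{eq:small}, if $D_U$ is not quasisimple, then $j=1$ and $D_U$ is
$\SL(2,3)$, $\SL(2,2)$, $\SU(3,2)$ or $\SP(4,2)$. As $p\neq r$ divides
$|D_U|$, it remains to exclude the last two groups when $p=3$. In that
case $e=2$ and $\Phi_2^2$ divides the order polynomial of $\bD_U$. Then
$\Phi_2^{a+1}$ divides the order polynomial of $\bM_U$, hence that of
$\bG$, contrary to the definition of $a$.
\end{proof}

The next result is the essential step in the proof of
Theorem~\ref{thm:main}.

\begin{prop}\label{prop:generation}
The group $N$ is generated by the subgroups $N\cap D_U$, where $U$ runs
through the hyperplanes of $V$.
\end{prop}

\begin{proof}
Let $N_0$ be the subgroup that they generate. Roots are taken with
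respect to $\bT$.

\vskip.05in\noindent{\it Step} 1. {\it Every root of $\bG$ is a root of
some $\bD_U$.} Let $\alpha$ be a root that does not vanish on $V$.
Sending $v$ to the function $\lambda\mapsto\alpha(\lambda v)$ gives a
nonzero $\bK$-linear map from $V$ to the one-dimensional $\bK$-space
$\Hom_\bQ(\bK,\bQ)$. Its kernel is a hyperplane $U(\alpha)$ on which
$\alpha$ vanishes. Thus $\alpha$ is a root of $\bM_{U(\alpha)}$ but not
of $\bC$, so it is a root of $\bD_{U(\alpha)}$.

The other roots are those of $\bC$. Let $\Psi$ be an irreducible
component of the root system of $\bC$. The root system of $\bG$ is
irreducible and larger than $\Psi$, so some root $\alpha\notin\Psi$ is
not orthogonal to $\Psi$. This $\alpha$ is not a root of $\bC$. Now
$\alpha$ and $\Psi$ lie in the same irreducible component of the root
system of $\bM_{U(\alpha)}$. Hence all elements of $\Psi$ are roots of
$\bD_{U(\alpha)}$.

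\vskip.05in\noindent{\it Step} 2. {\it $\bT^F\subseteq N_0$.} The group
$\bT_U=\bT\cap\bD_U$ is an $F$-stable maximal torus of $\bD_U$. Consider
the multiplication map $\prod_U\bT_U\to\bT$, where $U$ runs through the
finitely many hyperplanes $U(\alpha)$. As $\bG$ is simply connected, the
coroots generate $Y(\bT)$. So by Step~1 the map is surjective on
cocharacter lattices. It is therefore a split surjection of tori, and its
kernel is connected. By the Lang--Steinberg theorem it is surjective on
$F$-fixed points. Since $\bT_U^F\subseteq N\cap D_U$, the claim follows.

\vskip.05in\noindent{\it Step} 3. {\it $\bC^F\subseteq N_0$.} We have
$\bC^F=\bT^F[\bC,\bC]^F$, and $[\bC,\bC]$ is the direct product of its
$F$-simple factors. By the proof of Step~1, each simple component of
$[\bC,\bC]$ lies in some $\bD_U$. As $\bD_U$ is $F$-stable, it contains
the whole $F$-simple factor. The fixed points of that factor then lie in
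$N\cap D_U$.

\vskip.05in\noindent{\it Step} 4. Let $n\in N$ fix a hyperplane $U$
pointwise. Then $n$ centralizes $\bA_U$, and so
$n\in\bC^F(N\cap D_U)\subseteq N_0$ by \eqref{eq:MU} and Step~3. By
Theorem~\ref{thm:known}(b), these elements together with $\bC^F$
generate $N$.
\end{proof}

\section{Endotrivial Modules for Quasisimple Groups}\label{sec:qs}

In this section we prove Theorem~\ref{thm:main} for the group $L$ itself.
Assume Notation~\ref{note:basic}, and let $L=G/Z$ satisfy conditions (a)
and (b) of the theorem. If $p$ divides $|Z(L)|$, then
$\pi(L)\cong L/O^{p'}(L)=1$ by Lemma~\ref{lem:normal}. So until
Theorem~\ref{thm:qs} we also assume that $p$ does not divide $|Z(L)|$.
With condition (b), this rules out the case excluded in
Lemma~\ref{lem:noncentral}. For $p=2$ it also rules out $G=\SL(2,q)$ with
$q\equiv\pm3\pmod8$.

We apply Section~\ref{sec:method} to $L$, but compute in $G$. For a
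subgroup $H$ of $G$, we write $H\in\CL$ if its image $\overline H$ in $L$
is in $\CL$, and then $R(H)$ denotes the preimage in $H$ of
$R(\overline H)$. An element of $G$ is null if its image is.
Lemmas~\ref{lem:R} and \ref{lem:null} hold with these conventions, with
``noncentral $p$-element'' in place of ``nontrivial $p$-element'' and
$\pi(L)$ in place of $\pi(G)$. Here we use that $N_G(S)/Z$ is a Sylow
normalizer in $L$, for $S$ a Sylow $p$-subgroup of $G$.

We begin with the field of two elements. A \emph{root element} is a
nontrivial element of a root subgroup of $\bG$, relative to any maximal
torus. If there is only one root length, all roots are called long.

\begin{lemma}\label{lem:root}
Suppose that $q=2$.
\begin{itemize}
\item[(a)] If $p=3$, then every root element in $G$ is null.
\item[(b)] If $p=5$ and $G=\SP(2n,2)$ with $n\geq5$, then every long root
element in $G$ is null.
\end{itemize}
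\end{lemma}

\begin{proof}
The groups allowed by our assumptions in (a) are those treated below. In
each of them, and in (b), root elements have connected centralizers in
$\bG$. So the root elements of a given length that lie in $G$ form one
conjugacy class of $G$; see \cite{AS,LiS}. By Lemma~\ref{lem:null}, for
each length it suffices to find one such element in a subgroup
$D=O^{p'}(D)$ that centralizes a noncentral $p$-element. For (b), take
the first factor of $\SP(2n-4,2)\times\SP(4,2)$. Now let $p=3$.

If $G=\SL(n,2)$ with $n\geq5$, or $G$ has type $F_4$, $E_6$, ${}^2E_6$,
$E_7$ or $E_8$, then a standard Levi subgroup contains
$\SL(3,2)\times\SL(2,2)$, or $\SL(3,2)\times\SL(2,4)$ in type ${}^2E_6$.
Take $D=\SL(3,2)$. In type $F_4$ the roots of this factor can be chosen
to be long or short.

If $G=\Omega^\pm(2n,2)$ with $n\geq4$, take the first factor of
$\Omega^\mp(2n-2,2)\times\Omega^-(2,2)$. That factor is simple, and the
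second has order $3$.

The group $\GU(3,2)\cong3^{1+2}{:}\SL(2,3)$ is generated by $3$-elements
and has a center of order $3$. If $G=\SU(n,2)$ with $n\geq4$, take
$D=\GU(3,2)$, embedded by $g\mapsto\diag(g,(\det g)^{-1},1,\dots,1)$. It
contains transvections, and its center is not central in $G$.

If $G={}^3D_4(2)$, then $G$ has a subsystem subgroup $\SU(3,2)$ with
normalizer $3^{1+2}{:}2\fS_4$; see \cite{Kl,Atlas}. Take for $D$ the
subgroup $3^{1+2}{:}\SL(2,3)$ of index two. It contains $\SU(3,2)$ and
has a center of order $3$.

Finally, let $G=\SP(2n,2)$ with $n\geq3$. The subgroup $\GU(3,2)$ of
$\SP(6,2)$ comes from a Levi subgroup $\GL_3$ with short roots. Taking it
for $D$ shows that short root elements are null. Now consider
$\SP(4,2)\times\SP(2,2)\subseteq G$. By Lemma~\ref{lem:null}(c), the null
elements of $\SP(4,2)\cong\fS_6$ form a subgroup containing $\fA_6$. The
short root elements of $\SP(4,2)$ lie outside $\fA_6$, being the images
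of the transvections under a graph automorphism. So every element of
$\SP(4,2)$ is null, including its long root elements.
\end{proof}

\begin{prop}\label{prop:RN}
If $\bA$ is defined and $a\geq2$, then $N\in\CL$ and $R(N)=N$.
\end{prop}

\begin{proof}
Let $U$ be a hyperplane. By Lemma~\ref{lem:noncentral}, $\bA_U^F$
contains a noncentral $p$-element. This element lies in $O_p(N)$ and
centralizes $D_U$. In particular $N\in\CL$. By
Proposition~\ref{prop:generation} and Lemma~\ref{lem:null}(b), it is
enough to show that every element of $N\cap D_U$ is null. The null
elements of $D_U$ form a subgroup containing $O^{p'}(D_U)$. We may assume
that $\bD_U\neq1$, and we go through the cases of Lemma~\ref{lem:DU}.

If $D_U$ is quasisimple, then $O^{p'}(D_U)=D_U$.

Suppose that $D_U=\SL(2,3)$ and $p=2$. Then $m=4$, and $N\cap D_U$
normalizes the subgroup $\bA_{U'}^F$ of order $4$ from the proof of
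Lemma~\ref{lem:DU}, because $\bA_{U'}=(\bA\cap\bD_U)^\circ$. Hence
$N\cap D_U\subseteq Q_8=O^{2'}(D_U)$.

Suppose that $D_U=\SL(2,2)$ and $p=3$. Then $D_U$ is generated by root
elements of $\bG$, and Lemma~\ref{lem:root}(a) applies.

Suppose that $D_U=\SP(4,2)$ and $p=5$. Then $\bG$ has type $F_4$ or
$C_n$, and $n\geq4$ because $a\geq2$. Since $F_4(2)$ and $\SP(8,2)$ are
in Table~\ref{tab:exc}, we have $G=\SP(2n,2)$ with $n\geq5$. The group
$D_U$ is generated by long root elements, and Lemma~\ref{lem:root}(b)
applies.
\end{proof}

The next two propositions deal with the exceptions in
Theorem~\ref{thm:known}.

\begin{prop}\label{prop:p3}
If $p=3$ and $G$ is $G_2(q)$ or ${}^2F_4(q)$, then $\pi(L)=1$.
\end{prop}

\begin{proof}
Here $L=G$ and $q>2$. Let $q\equiv\eps\pmod3$, so that $m=q-\eps$ and
$\bA$ is a maximal torus. The group $G$ has a maximal subgroup
$H=\SL^\eps(3,q).2$; see \cite[Chapter~8]{BHR} and \cite{Ma1}. It is the
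normalizer of the center $\langle z\rangle$ of $\SL^\eps(3,q)$, which has
order $3$. We have $|N|=12m^2$ or $48m^2$. Comparing orders, both $H$ and
$N$ contain Sylow $3$-subgroups of $G$. After conjugating $H$ we may
assume that $S\subseteq H\cap N$.

The group $S$ is absolutely irreducible in $\SL^\eps(3,q)$, so
$Z(S)=\langle z\rangle$. Hence $N_G(S)\subseteq H$, and $z$ lies in the
nontrivial normal subgroup $O_3(\bA^F)$ of $S$. As the Weyl group of
$\bG$ contains $-1$, some $n\in N$ inverts $\bA$. Then $n$ inverts $z$,
so $H=\SL^\eps(3,q)\langle n\rangle$. The subgroup $\langle z,n\rangle$
lies in $\CL$ and in $H\cap N$. By Proposition~\ref{prop:RN} and
Lemma~\ref{lem:R}(c), $n\in R(H)$. Also
$\SL^\eps(3,q)\subseteq O^{3'}(H)$. So $R(H)=H$, and Lemma~\ref{lem:R}(d)
applies.
\end{proof}

\begin{prop}\label{prop:p2}
Let $p=2$. Then $\pi(L)=1$ in each of the following cases:
\begin{itemize}
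\item[(i)] $G=\SL(2,q)$ with $q\equiv\pm1\pmod8$,
\item[(ii)] $G=\SL^\eps(3,q)$ with $q\equiv-\eps\pmod4$,
\item[(iii)] $G=\SP(2n,q)$ with $n\geq2$ and $q\equiv\pm3\pmod8$,
\item[(iv)] $G={}^2G_2(q)$.
\end{itemize}
\end{prop}

\begin{proof}
In each case we find $H\in\CL$ with $N_G(S)\subseteq H$ and $R(H)=H$.

\vskip.05in\noindent{\it Case} (i). The Sylow $2$-subgroups of
$L=\PSL(2,q)$ are self-normalizing, so we take $H=S$.

\vskip.05in\noindent{\it Case} (ii). Use an orthonormal basis if
$\eps=-1$. Let $z=\diag(-1,-1,1)$ and $H=C_G(z)\cong\GL^\eps(2,q)$. Then
$H$ has odd index in $G$, and a Sylow $2$-subgroup $S$ of $H$ is
semi-dihedral with center $\langle z\rangle$ \cite{CF}. So
$N_G(S)\subseteq H$. We have $\SL^\eps(2,q)\subseteq O^{2'}(H)$. This is
clear for $q>3$, and for $q=3$ the group $H=\GL(2,3)$ is generated by
$2$-elements. Thus the elements of $\SL^\eps(2,q)$ are null. Now $H$ is
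generated by $\SL^\eps(2,q)$ and the matrices
$\diag(1,\lambda,\lambda^{-1})$ with $\lambda^{q-\eps}=1$. Such a matrix
is conjugate in $G$ to $\diag(\lambda,\lambda^{-1},1)\in\SL^\eps(2,q)$,
so it is null. By Lemma~\ref{lem:null}(b), $R(H)=H$.

\vskip.05in\noindent{\it Case} (iii). A Sylow $2$-subgroup of $\SP(2,q)$
is $Q_8$, with normalizer $\SL(2,3)$. Let
\[
H=\SL(2,3)\wr\fS_n\ \subseteq\ \SP(2,q)\wr\fS_n\ \subseteq\ G.
\]
Then $H\in\CL$. By \cite{CF}, $H$ contains a Sylow $2$-subgroup $S$ of
$G$, and $|N_G(S):S|=3^s$, where $s$ is the number of nonzero binary
digits of $n$. The group $S$ has $s$ orbits on the $n$ factors, and for
each orbit a diagonal element of order $3$ in $H$ normalizes $S$. So
$N_G(S)\subseteq H$.

The group $H$ is generated by its $2$-elements and an element $c$ of
order $3$ in the first factor. This element lies in $\SP(2n-2,q)$, which
centralizes the subgroup $Q_8$ of the last factor. If $(n,q)\neq(2,3)$,
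then $\SP(2n-2,q)$ is quasisimple, so $c$ is null and $R(H)=H$.

If $(n,q)=(2,3)$, then $L=\PSP(4,3)$ has a subgroup $2^4{:}\fA_5$ of
index $27$ \cite{Atlas}. We take its preimage for $H$ instead. It is
generated by $2$-elements. For a Sylow $2$-subgroup $S$ of $H$ we have
$|N_H(S):S|=3=|N_G(S):S|$, so $N_G(S)\subseteq H$.

\vskip.05in\noindent{\it Case} (iv). Here $q\geq27$. By \cite{W},
$H=N_G(S)\cong2^3{:}(7{:}3)$, and the centralizer of an involution is
$C_2\times\PSL(2,q)$, which is generated by $2$-elements. An element of
order $3$ in $H$ centralizes one of the seven involutions of $S$. So it
is null and lies in $R(H)$. These elements and $S$ generate $H$.
\end{proof}

We can now prove the main theorem of the section.

\begin{thm}\label{thm:qs}
Let $L$ be a quasisimple group of Lie type in characteristic $r\neq p$
with noncyclic Sylow $p$-subgroups. If $(L,p)$ is not in
Table~\ref{tab:exc}, then $\pi(L)=1$ and $K(L)=0$.
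\end{thm}

\begin{proof}
As noted above, we may assume that $p$ does not divide $|Z(L)|$. The
Sylow $p$-subgroups of $G$ are not cyclic. Every group listed as an
exception in Theorem~\ref{thm:known}(a) or (c) is either ruled out by our
assumptions or covered by Propositions~\ref{prop:p3} and \ref{prop:p2}.
For all other groups, $a\geq2$ and $N$ contains a Sylow normalizer. Then
$\pi(L)=1$ by Proposition~\ref{prop:RN} and Lemma~\ref{lem:R}(d).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $G$ again denotes an arbitrary finite group.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:qs}, $\pi(L)=1$. Hence $\pi(G)\cong G/O^{p'}(G)$ by
Proposition~\ref{prop:component}, and $K(G)=X(G)$ by
Theorem~\ref{thm:grodal}. Since $S$ is not cyclic,
Theorem~\ref{thm:split} gives the structure of $T(G)$.
\end{proof}

\section{Types $A_1$, $A_2$, $A_3$, $C_4$ and $F_4$: the Exceptional Cases}
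\label{sec:exc}

In this section $(L,p)$ is a pair from Table~\ref{tab:exc}, and we prove
Theorem~\ref{thm:exc}(a). Let $P\cong C_p\times C_p$ be a Sylow
$p$-subgroup of $L$, let $N=N_L(P)$ and let $R=R(N)$. Then
$\pi(L)\cong N/R$, and by Proposition~\ref{prop:abelian}
\begin{equation}\label{eq:R}
R=\langle\,N\cap O^{p'}(C_L(Q))\mid Q\subseteq P,\ |Q|=p\,\rangle .
\end{equation}
Once $\pi(L)$ is known, the last column of the table follows from
Theorem~\ref{thm:grodal}.

\begin{prop}\label{prop:A12}
In the first two rows of Table~\ref{tab:exc} we have $R=P$, and $\pi(L)$
is $C_3$ and $Q_8$ respectively.
\end{prop}

\begin{proof}
The group $N$ is $\fA_4$, respectively $3^2{:}Q_8$; see
\cite[Chapter~8]{BHR}. Both are Frobenius groups with kernel $P$. So
$N\cap C_L(Q)=P$ for every $Q$ in \eqref{eq:R}.
\end{proof}

\begin{prop}\label{prop:A3C4}
If $(L,p)$ is $(\SL(4,2),3)$ or $(\SP(8,2),5)$, then $R/P$ is $G(2,2,2)$
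or $G(4,2,2)$ respectively, and $\pi(L)\cong C_2$.
\end{prop}

\begin{proof}
Let $J=\SL(2,2)\cong\fS_3$, respectively $J=\SP(4,2)\cong\fS_6$, and
choose $P$ in $J\times J\subseteq L$. The natural module is a sum of two
nonisomorphic simple $P$-modules. So $N=(C_p\rtimes C_{p-1})\wr C_2$, and
$N/P$ acts on $P$ as the group $G(p-1,1,2)$ of monomial matrices in
$\GL(2,p)$.

If $Q$ is not one of the two coordinate axes of $P$, then $C_L(Q)$ is
$\GL(2,4)$, respectively $\GU(2,4)$. This group is $C_p\times\fA_5$ and
is generated by $p$-elements. These subgroups $Q$ therefore contribute to
$R/P$ their centralizers in $N/P$, which are generated by the reflections
\[
\begin{bmatrix}0&\lambda\\ \lambda^{-1}&0\end{bmatrix},
\qquad\lambda\in\bF_p^\times .
\]
If $Q$ is a coordinate axis, then $C_L(Q)=Q\times J$. For $p=3$ we have
$O^{p'}(C_L(Q))=P$, which contributes nothing. For $p=5$ we have
$O^{p'}(C_L(Q))=Q\times\fA_6$. A Sylow $5$-normalizer in $\fA_6$ is
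dihedral of order $10$, so the two axes contribute $\diag(1,-1)$ and
$\diag(-1,1)$. Thus $R/P$ is $G(2,2,2)$, of order $4$, or $G(4,2,2)$, of
order $16$. In both cases it has index two in $N/P$.
\end{proof}

\begin{rem}\label{rem:A8}
It follows that $T(\SL(4,2))\cong\bZ\oplus\bZ/2\bZ$ for $p=3$, although
$X(\SL(4,2))$ is trivial. This case satisfies the hypotheses of
\cite[Theorem~1.1]{CMN3} and \cite[Theorem~1.1]{CMN4}, as stated in the
arXiv versions, and has to be excluded from them. Since
$\SL(4,2)\cong\fA_8$, it may be compared with the results on alternating
groups in \cite{CMN2}.
\end{rem}

\begin{prop}\label{prop:F4}
If $L=F_4(2)$ and $p=5$, then $R/P=G(4,2,2)$ and $\pi(L)\cong\fS_3$.
\end{prop}

\begin{proof}
The group $L$ has one class of elements of order $5$, with centralizer of
order $3600$ \cite{Atlas}. This centralizer is the group
$C_5\times\SP(4,2)$ already seen in $\SP(8,2)\subseteq L$. Hence
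$C_L(P)=P$. By Burnside's fusion theorem, $N/P$ is transitive on the $24$
nontrivial elements of $P$, and the stabilizers are cyclic of order $4$.
So $|N/P|=96$. As $P$ is the group of fixed points of a Sylow
$\Phi_4$-torus, $N/P$ is the corresponding reflection group (see
\cite{BM,LS}), namely
\[
G_8=\langle\,s,t\mid s^4=t^4=1,\ sts=tst\,\rangle .
\]
The reflection $s$ centralizes a subgroup $\bA_U^F$ of order $5$, so the
stabilizers above are the conjugates of $\langle s\rangle$. Since
$O^{p'}(C_L(Q))=Q\times\fA_6$ for every $Q$, formula \eqref{eq:R} shows
that $R/P$ is the normal closure of $s^2$. Adding the relation $s^2=1$ to
the presentation gives $\fS_3$. Thus $R/P$ has order $16$. It contains
the subgroup $G(4,2,2)$ obtained from $\SP(8,2)$, and so equals it.
\end{proof}

\section{Proofs of Theorem~\ref{thm:exc} and Corollary~\ref{cor:reductive}}
\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
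Part (a) was proved in Section~\ref{sec:exc}.

For (b), it is enough to show that $\pi(G)\cong G/O^{p'}(G)$. By
Proposition~\ref{prop:component}, we may assume that $L$ is normal and
that $C_G(L)$ is a $p'$-group. Then $p$ divides the order of the image of
$G$ in $\Out(L)$. In the last three rows of the table $|\Out(L)|\leq2$
and $p$ is odd, so $L$ is in one of the first two rows. The congruences
show that $q$ is not a $p$-th power. So the diagonal automorphisms form
the unique Sylow $p$-subgroup of $\Out(L)$, of order $p$. Therefore $S$
is isomorphic to a Sylow $p$-subgroup of $\PGL(2,q)$ or $\PGL^\eps(3,q)$,
and is nonabelian of order $p^3$.

Let $P=S\cap L$ and $y\in S\setminus P$. Then $y$ acts on $P$ as an
element of order $p$ in $\SL(2,p)$. The group $N_L(P)/P$ acts faithfully
as the normal $p$-complement of $\SL(2,p)$, which is $C_3$ or $Q_8$ and
equals its commutator with $y$. Hence
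\[
N_L(P)=P\,[N_L(P),y]\ \subseteq\ O^{p'}(N_G(P)).
\]
By Lemma~\ref{lem:R}, $R(N_L(P))=N_L(P)$, and Lemma~\ref{lem:normal}
completes the proof of (b).

In (c), $L$ is subnormal of index prime to $p$, so $L=O^{p'}(G)$ and $P$
is a Sylow $p$-subgroup of $G$. Then $O^{p'}(C_G(Q))=O^{p'}(C_L(Q))$ for
all $Q\subseteq P$. By Proposition~\ref{prop:abelian}, $R(N_G(P))$ is the
group $R$ of \eqref{eq:R}. So $\pi(G)\cong N_G(P)/R$. As $t(G)=1$,
Theorems~\ref{thm:split} and \ref{thm:grodal} give $T(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reductive}]
Let $\Gamma=G/Z$, and let $L$ be the image of $H_0$ in $\Gamma$. Let
$\bG$ be the simply connected cover of $[\bH,\bH]$. We use the following
standard facts \cite[\S\S2.2 and 2.5]{GLS}. The group $H_0$ is a central
quotient of $\bG^F$, and its centralizer in $\bH^F$ is central. Moreover
$\bH^F$ induces inner-diagonal automorphisms on $H_0$, and the group of
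outer diagonal automorphisms has order $d=|Z(\bG^F)|$. Since $H_0$ is
perfect, an element of $G$ that centralizes $H_0$ modulo $Z$ centralizes
$H_0$. It follows that $L$ is a normal quasisimple subgroup of Lie type,
that $C_\Gamma(L)=Z(\Gamma)$, and that $|\Gamma:LZ(\Gamma)|$ divides $d$.

If $p$ divides $|Z(\Gamma)|$, then $K(\Gamma)=X(\Gamma)$ by
Lemma~\ref{lem:normal}. Suppose that it does not. We claim that the Sylow
$p$-subgroups of $L$ are not cyclic. If $p\nmid d$, they are Sylow
subgroups of $\Gamma$. If $p\mid d$, then $p$ divides the order of the
Schur multiplier of $L/Z(L)$, which is impossible for a group with cyclic
Sylow $p$-subgroups.

By Theorems~\ref{thm:main} and \ref{thm:exc}(b), $K(\Gamma)=X(\Gamma)$
unless $(L,p)$ is in Table~\ref{tab:exc} and $p\nmid|\Gamma:L|$. For the
pairs in the table, $L$ is simple and $d$ is $1$ or $p$. So in this case
$\Gamma=L\times B$, where $B=Z(\Gamma)$ is an abelian $p'$-group. For any
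such product, Theorem~\ref{thm:exc}(c) gives
$\pi(\Gamma)\cong\pi(L)\times B$, and hence
$K(\Gamma)\cong K(L)\oplus X(\Gamma)$.
\end{proof}

\section{Appendix: The Groups $\bG^F$ that are not Perfect}

For completeness we record the answer for the groups in \eqref{eq:small}.
This also covers the Tits group ${}^2F_4(2)'$.

\begin{prop}
Let $G$ be a group in \eqref{eq:small} or its derived subgroup. Let $p$
be a nondefining prime for which a Sylow $p$-subgroup $S$ of $G$ is not
cyclic. If $p=3$ and $G$ is ${}^2F_4(2)$ or ${}^2F_4(2)'$, then
$\pi(G)\cong G/O^{p'}(G)$ and $K(G)=X(G)$. In all other cases
$\pi(G)\cong N_G(S)/S$ and $K(G)\cong X(N_G(S))$.
\end{prop}

\begin{proof}
The groups $\SL(2,2)$ and ${}^2B_2(2)$ have cyclic Sylow subgroups. For
$\SL(2,3)$ and $\SU(3,2)$, the subgroup $S$ is normal. For $\SP(4,2)$,
$G_2(2)$ and ${}^2G_2(3)$, we have $p=3$, $3$ and $2$, and $O^{p'}(G)$ is
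$\PSL(2,9)$, $\SU(3,3)$ and $\SL(2,8)$ respectively. For ${}^2F_4(2)$,
$p$ is $3$ or $5$. Except for ${}^2F_4(2)$ with $p=3$, distinct Sylow
$p$-subgroups meet trivially in all of these cases; see
\cite[\S7.6]{GLS}. Then $[g]\mapsto gS$ is a functor to $N_G(S)/S$ on the
objects $G/Q$ with $Q\subseteq S$, and so $R(N_G(S))=S$.

Now let $p=3$. By Lemma~\ref{lem:normal} it is enough to show that
$\pi(G)=1$ for $G={}^2F_4(2)'$. By \cite{Atlas,Ma1}, $S$ lies in a
subgroup $\SL(3,3)$ of $G$, and its normalizer in ${}^2F_4(2)$ is
$S{:}SD_{16}$. So $N_G(S)/S$ has order $8$. The diagonal torus of
$\SL(3,3)$ is a Klein four group. It is generated by its intersections
with $O^{3'}(H)$, for $H$ the two standard maximal parabolic subgroups.
By Lemma~\ref{lem:R}, $R(N_G(S))/S$ contains this four group. It is also
normal in $SD_{16}$, where the normal closure of a four group has order
$8$. Hence $R(N_G(S))=N_G(S)$.
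\end{proof}

\end{document}
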